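\documentclass[prd,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pk}{\mathrm{pk}}

\begin{document}

\title{Existence, Uniqueness and Location of the Specific-Heat Peak of the Klein--Gordon Oscillator in the Amelino-Camelia and Magueijo--Smolin DSR Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically when the specific heat of the Klein--Gordon oscillator has a peak in the Amelino-Camelia (AC) and Magueijo--Smolin (MS) versions of Doubly Special Relativity. Such peaks had been found numerically and interpreted as Schottky anomalies. For the one-dimensional MS oscillator of mass $m$ and frequency $\omega$ we obtain a complete classification. The specific heat has exactly one maximum if $\omega(1-m^2/E_p^2)>m$, and it increases strictly at all temperatures otherwise. In $d$ dimensions a maximum exists if and only if $d\,\omega(1-m^2/E_p^2)>m$. Both statements are new even without deformation. The one-dimensional AC oscillator has a peak for every $\omega$ and every Planck energy $E_p>m$, and the peak is unique for large $E_p$. For $\omega<m$ it lies at $T\simeq[m(m-\omega)E_p/3]^{1/3}$, far above the excitation gap, and it survives when the spectrum becomes continuous. It is therefore not a Schottky anomaly. The exponent of $E_p$ changes to $1/4$ at $\omega=m$ and to $0$ for $\omega>m$. For $\omega\le m$, the presence or absence of a peak distinguishes the two frameworks.
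\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Doubly Special Relativity (DSR) deforms relativistic kinematics so that all inertial observers agree on an energy scale $E_p$, as well as on the speed of light. Its best known realizations are due to Amelino-Camelia (AC) \cite{AC} and to Magueijo and Smolin (MS) \cite{MS}. In the wave equations considered here, the first rescales the kinetic term and the second rescales the mass term. One would like to know which observables can tell the two apart.

Relativistic oscillators are well suited to this question because their spectra stay explicit after deformation. The Dirac oscillator \cite{Moshinsky} and the Klein--Gordon oscillator (KGO) of Bruce and Minning \cite{Bruce} share the same positive levels in one dimension. Pacheco, Landim and Almeida \cite{Pacheco} found that the corresponding specific heat tends to $2k_B$ at high temperature. Boumali \cite{Boumali15} treated the partition function with the Hurwitz zeta function. Frassino \emph{et al.} \cite{Frassino} gave the full zeta series, and they observed numerically both monotonic and non-monotonic specific heats for a planar Dirac oscillator in a magnetic field.

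Boumali, Jafari, Shukirgaliyev and Serdouk \cite{BJSS} extended the thermal analysis of the one-dimensional KGO to DSR. From a numerical Euler--Maclaurin evaluation they reported specific-heat peaks in both models. They interpreted the peaks as Schottky anomalies, and they concluded that the deformation shows up as a quantitative shift. Later work covers the thermal properties of the deformed Dirac oscillator \cite{BJDirac}, the three-dimensional deformed spectra \cite{BJ3D}, and generalized statistics for the undeformed oscillators \cite{Boumali26}. To our knowledge, no criterion for the existence of a peak, no proof of its uniqueness and no formula for its position have been given, even for $E_p=\infty$.

The aim of this work is to supply these results. We give a necessary and sufficient condition for a peak in the standard and MS oscillators in every dimension, and we prove that the peak is unique in one dimension. For the AC oscillator we prove that a peak always exists and that it is unique for large $E_p$, and we find its position and height. The results show that the Schottky interpretation can apply only for $\omega>m$, and that for $\omega\le m$ the two models differ qualitatively.

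Two classical tools are used. One is Laguerre's extension of Descartes' rule of signs to Laplace transforms \cite{PolyaSzego,Karlin}, a standard route to unimodality (see, e.g., \cite{Karp}). The other is Bochner's subordination formula \cite{SSV}. The new step is to convert each stationary point of the specific heat into a fourfold zero of a Laplace transform whose zeros can be counted. No numerical input is needed.

Section II collects the spectra. Section III develops the counting method, applies it to the standard, AC and MS oscillators, and discusses the nature of the peaks. Section IV contains the conclusions.

\section{Klein--Gordon Oscillator under DSR Frameworks}

We set $\hbar=c=k_B=1$ and assume $\omega>0$ and $E_p>m>0$. As in Ref.~\cite{BJSS}, we keep the positive-energy branch and treat the deformed wave equations as exact.

\subsection{Standard Klein--Gordon Oscillator}

In $d$ dimensions the oscillator coupling replaces $\bm p^2$ by
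\begin{equation}
(\bm p+im\omega\bm x)\cdot(\bm p-im\omega\bm x)=\bm p^2+m^2\omega^2\bm x^2-d\,m\omega .
\end{equation}
This operator has eigenvalues $2m\omega n$, $n=0,1,\dots$, with degeneracy $\binom{n+d-1}{d-1}$. Hence
\begin{equation}\label{eq:std}
E_n=\sqrt{m^2+2m\omega n}.
\end{equation}

\subsection{Amelino-Camelia DSR Framework}

The AC quantization condition \cite{BJSS} is $E^2-m^2=2m\omega n\,(1+E/E_p)$. Its positive solution is
\begin{equation}\label{eq:AC}
E_n^{\rm AC}=\frac{m\omega n}{E_p}+\sqrt{m^2+2m\omega n+\Big(\frac{m\omega n}{E_p}\Big)^2}.
\end{equation}

\subsection{Magueijo--Smolin DSR Framework}

The MS condition \cite{BJSS,BJ3D} is $E^2-m^2(1-E/E_p)^2=2m\omega n$. Completing the square gives
\begin{equation}\label{eq:MS}
E_n^{\rm MS}=\sqrt{M^2+2M\omega n}-\frac{mM}{E_p},\qquad M=\frac{m}{1-m^2/E_p^2}.
\end{equation}

\subsection{Comparative Discussion}

Up to an additive constant, Eq.~\eqref{eq:MS} is the standard spectrum with $m$ replaced by $M$. This is the exact form of the observation \cite{BJ3D} that the MS deformation changes the level spacings only at order $E_p^{-2}$. The AC spectrum cannot be reduced in this way. Its spacing tends to the constant $2m\omega/E_p$, so in one dimension its density of levels saturates instead of growing linearly with $E$.

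\section{Statistical Properties}

The thermal quantities follow from the Gibbs sum over all states,
\begin{equation}\label{eq:Z}
Z=\sum e^{-\beta E_n},\qquad U=-\partial_\beta\ln Z,\qquad C=\frac{dU}{dT}=\beta^2\partial_\beta^2\ln Z,\qquad \beta=\frac1T .
\end{equation}
A common shift of the levels leaves $C$ unchanged. In one dimension, counting energies from the ground state gives the form $Z=1+\sum_{n\ge1}e^{-\beta E_n}$ written in Ref.~\cite{BJSS}. The sum is analytic for $\operatorname{Re}\beta>0$ and positive for real $\beta$. Thus $C$ is analytic and positive at all $T>0$, and there is no phase transition. Also, $C\to0$ as $T\to0$.

We call $T$ a \emph{stationary point} if $C'(T)=0$, and a \emph{nondegenerate maximum} if in addition $C''(T)<0$. If every stationary point is a nondegenerate maximum, there is at most one, because two maxima would enclose a minimum.

All high-temperature expansions below hold in the sector $|\arg\beta|\le\pi/6$. This sector contains the disc of radius $\beta/2$ about each $\beta>0$. By Cauchy's estimates, $\beta\partial_\beta$ may therefore be applied repeatedly to the remainders without changing their order.

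\subsection{Counting the Stationary Points}

We say that a real measure $\sigma$ has \emph{at most $k$ sign changes} if $P\sigma$ is a nonzero measure of constant sign for some real polynomial $P$ of degree at most $k$ with only real roots. Zeros of Laplace transforms are counted in $(0,\infty)$, with multiplicity. Part (i) of the next lemma is Laguerre's rule \cite{PolyaSzego,Karlin}, and part (ii) is a small extension of it.

\begin{lemma}\label{lem:signs}
Let $L(y)=\int e^{-yu}\sigma(du)$ converge absolutely for $y>0$.

(i) If $\sigma$ has at most $k$ sign changes, then $L$ has at most $k$ zeros.

(ii) Let $\sigma=f(u)\,du$ on $(0,\infty)$, where $f$ is continuous, negative near $u=0$, and vanishes at no more than $k$ points. If $Q$ is an entire function with nonnegative Taylor coefficients, then $L-Q$ has at most $k$ zeros.
\end{lemma}

\begin{proof}
Write $P(u)=\prod_j(u_j-u)$. The operator $\prod_j(\partial_y+u_j)$ maps $L$ to the Laplace transform of $P\sigma$, which has no zero. Each factor equals $e^{-u_jy}\partial_y\,e^{u_jy}$, so by Rolle's theorem it lowers the number of zeros by at most one. This proves (i).

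For (ii), let $u_j>0$ be the points where $f$ changes sign. Then $Pf\le0$, while the operator maps $Q$ to a nonnegative function. The image of $L-Q$ is therefore strictly negative, and the same count applies.
\end{proof}

Now let $T_s=1/\beta_s$ be a stationary point of a system with discrete or continuous spectrum and lowest energy $E_0$. Put
\begin{equation}\label{eq:nua}
\nu=C(T_s)>0,\qquad a=U(T_s)-\nu T_s .
\end{equation}
We compare the system with one of constant specific heat $\nu$,
\begin{equation}\label{eq:Zt}
\tilde Z(\beta)=A\int_a^\infty(E-a)^{\nu-1}e^{-\beta E}\,dE=A\,\Gamma(\nu)\,\beta^{-\nu}e^{-a\beta},
\end{equation}
where $A>0$ is fixed by $\tilde Z(\beta_s)=Z(\beta_s)$.

\begin{lemma}\label{lem:contact}
The function $Z-\tilde Z$ has a zero of multiplicity at least four at $\beta_s$. If it has at most four zeros and $a<E_0$, then $T_s$ is a nondegenerate maximum.
\end{lemma}

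\begin{proof}
Let $F=\ln(Z/\tilde Z)$. Then $\partial_\beta F=-U+\nu T+a$ and $\partial_\beta^2F=(C-\nu)/\beta^2$. Hence $F$ and its first three derivatives vanish at $\beta_s$, and $\partial_\beta^4F(\beta_s)$ has the sign of $C''(T_s)$. If there are at most four zeros, this derivative is nonzero and $F$ has no other zero. For $a<E_0$ we have $F\to-\infty$ as $\beta\to\infty$, so the derivative is negative.
\end{proof}

\subsection{Standard Klein--Gordon Oscillator}

\begin{theorem}\label{th:std}
Consider the spectrum \eqref{eq:std} in $d\ge1$ dimensions.

(a) If $d\,\omega\le m$, then $C'(T)>0$ for all $T>0$, and $C$ rises from $0$ to $2d$.

(b) If $d\,\omega>m$, then $C$ attains a global maximum larger than its high-temperature limit $2d$.

(c) If $d=1$ and $\omega>m$, this maximum is nondegenerate and is the only stationary point.
\end{theorem}

We measure energies in units of $\sqrt{2m\omega}$, so that
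\begin{equation}
E_n=\sqrt{n+\alpha},\qquad \alpha=\frac{m}{2\omega}.
\end{equation}
The condition $d\,\omega\le m$ becomes $\alpha\ge d/2$. The subordination formula \cite{SSV} states that $K[e^{-tE^2}]=e^{-\beta|E|}$, where
\begin{equation}\label{eq:K}
K[f](\beta)=\frac{\beta}{2\sqrt\pi}\int_0^\infty t^{-3/2}e^{-\beta^2/4t}f(t)\,dt
=\frac{\beta}{\sqrt\pi}\int_0^\infty u^{-1/2}f\Big(\frac1{4u}\Big)e^{-\beta^2u}\,du .
\end{equation}
Thus $K[f]/\beta$ is a Laplace transform in the variable $y=\beta^2$. Define
\begin{equation}
\Theta(t)=\sum e^{-tE_n^2}=\frac{e^{-\alpha t}}{(1-e^{-t})^d},\qquad
\tilde\Theta(t)=A\int_a^\infty(E-a)^{\nu-1}e^{-tE^2}\,dE .
\end{equation}
Then $Z=K[\Theta]$ and
\begin{equation}\label{eq:diff}
Z-\tilde Z=K[\Theta-\tilde\Theta]-\beta\,Q(\beta^2).
\end{equation}
Here $Q=0$ if $a\ge0$. If $a=-\mu<0$, the negative energies in Eq.~\eqref{eq:Zt} give
\begin{equation}
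Q(y)=2A\int_0^\mu(\mu-x)^{\nu-1}\,\frac{\sinh(x\sqrt y)}{\sqrt y}\,dx ,
\end{equation}
which is entire with positive Taylor coefficients. We treat the two signs of $a$ in turn.

\begin{lemma}\label{lem:pos}
For all $d\ge1$ and $\alpha>0$, no stationary point has $a\ge0$.
\end{lemma}

\begin{proof}
Suppose that one does. Put $h=-t\Theta'/\Theta$ and $\tilde h=-t\tilde\Theta'/\tilde\Theta$. The function
\begin{equation}
h=\Big(\alpha-\frac d2\Big)t+d\,\frac t2\coth\frac t2
\end{equation}
is strictly convex, since $(x\coth x)''=2(x\coth x-1)/\sinh^2x>0$.

We claim that $\tilde h$ is concave. For $a=0$ it is the constant $\nu/2$. For $a>0$ let
\[
I_j(t)=\int_0^\infty x^{\nu-1}(x+a)^je^{-t(x+a)^2}dx .
\]
Then $\tilde\Theta=AI_0$ and $I_j'=-I_{j+2}$. Integration by parts gives
\begin{equation}
\nu I_0=2t(I_2-aI_1),\qquad(\nu+1)I_1-aI_0=2t(I_3-aI_2).
\end{equation}
The first relation shows that $p:=2\tilde h-\nu=2atI_1/I_0$. Differentiating this and using the second relation, we obtain
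\begin{equation}
2tp'=p^2+p-2a^2t\,(p+\nu-1).
\end{equation}
Two further differentiations give
\begin{equation}\label{eq:ric}
2tp'''=(2p-3-2a^2t)\,p''+2p'(p'-2a^2).
\end{equation}
By Watson's lemma, as $t\to\infty$,
\[
I_0=\Gamma(\nu)(2at)^{-\nu}e^{-a^2t}\Big[1-\frac{\nu(\nu+1)}{4a^2t}+O(t^{-2})\Big],\qquad
p=2a^2t+\nu-\frac{\nu(\nu+1)}{2a^2t}+O(t^{-2}),
\]
and these expansions may be differentiated. Hence $p'\to2a^2$, and $p''<0$ for large $t$.

Suppose that $p''$ has a zero, and let $t_1$ be the largest one. Then $p'$ decreases on $(t_1,\infty)$, so $p'(t_1)>2a^2$. Equation \eqref{eq:ric} gives $p'''(t_1)>0$. This makes $p''$ positive just above $t_1$, a contradiction. The claim follows.

The function $t\,\partial_t\ln(\Theta/\tilde\Theta)=\tilde h-h$ is therefore strictly concave, so it vanishes at most twice. Consequently $\Theta-\tilde\Theta$ vanishes at no more than three points. By Eq.~\eqref{eq:diff} and Lemma~\ref{lem:signs}(i), $Z-\tilde Z$ has at most three zeros. This contradicts Lemma~\ref{lem:contact}.
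\end{proof}

\begin{lemma}\label{lem:neg}
For $d=1$ and all $\alpha>0$, a stationary point with $a<0$ is a nondegenerate maximum.
\end{lemma}

\begin{proof}
Let $\mu=-a$. With $\lambda=E^2$ we have $\tilde\Theta(t)=\int_0^\infty e^{-t\lambda}w(\lambda)\,d\lambda$, where
\begin{equation}
w(\lambda)=\frac{A\,q(\sqrt\lambda)}{2\sqrt\lambda},\qquad q(z)=(\mu+z)^{\nu-1}+(\mu-z)_+^{\nu-1}.
\end{equation}
The last term is absent for $z\ge\mu$, and we set $w=0$ for $\lambda<0$. Multiplication by $1-e^{-t}$ collapses the oscillator spectrum to a single level:
\begin{equation}\label{eq:collapse}
(1-e^{-t})(\Theta-\tilde\Theta)=e^{-\alpha t}-\int_0^\infty e^{-t\lambda}v(\lambda)\,d\lambda,\qquad v(\lambda)=w(\lambda)-w(\lambda-1).
\end{equation}
Clearly $v>0$ on $(0,1)$. We show that $v$ changes sign at most once on $(1,\infty)$.

\emph{Case $\nu>2$.} Here $q$ is continuously differentiable and strictly convex. Thus $zq'-q$ increases, from $-q(0)<0$ to $+\infty$. It follows that $w$ decreases up to some $\lambda_0$ and increases afterwards. On $(1,\infty)$, the function $v$ is negative for $\lambda\le\lambda_0$, increasing for $\lambda_0\le\lambda\le\lambda_0+1$, and positive beyond.

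\emph{Case $1\le\nu\le2$.} Both terms of $q(z)/z$ are nonincreasing, and the first decreases strictly. Hence $v<0$ on $(1,\infty)$.

\emph{Case $\nu<1$.} We first show that $\mu<1$. The sequence $x_n=E_n-E_0$ is concave, with $x_0=0$ and $x_1<1$. Therefore $x_{n+k}\le x_n+x_k$, and all spacings are below $1$. The first fact shows that the Gibbs probability of the levels $n,n+1,\dots$ is at least $e^{-\beta x_n}$. The second then gives
\begin{equation}
U-E_0\ge\sum_{n\ge1}(x_n-x_{n-1})e^{-\beta x_n}\ge e^{-\beta}\int_0^\infty e^{-\beta x}dx\ge T-1 .
\end{equation}
Hence $\mu=\nu T_s-U(T_s)<1$. For $\lambda>1$, only the first term of $q$ contributes to $w(\lambda)$. Since $(\mu+z)^{\nu-1}/z$ decreases, again $v<0$ on $(1,\infty)$.

In every case $v$ has at most two sign changes on $(0,\infty)$. Multiplication by $(\lambda-\alpha)^2$ removes an atom at $\alpha$, so the measure $\delta_\alpha-v\,d\lambda$ has at most four sign changes. By Eq.~\eqref{eq:collapse} and Lemma~\ref{lem:signs}(i), $\Theta-\tilde\Theta$ has at most four zeros.

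For large $t$, that is for small $u$ in Eq.~\eqref{eq:K}, $\Theta-\tilde\Theta$ is negative. Indeed, $\Theta$ decays exponentially while $\tilde\Theta$ is of order $t^{-1/2}$. Lemma~\ref{lem:signs}(ii) and Eq.~\eqref{eq:diff} now show that $Z-\tilde Z$ has at most four zeros. Since $a<0<E_0$, Lemma~\ref{lem:contact} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:std}]
Equation \eqref{eq:K} can be written as
\begin{equation}\label{eq:g}
\beta^{2d}Z=\frac{4^d}{\sqrt\pi}\int_0^\infty x^{d-1/2}e^{-x}g\Big(\frac{\beta^2}{4x}\Big)dx,\qquad
g(t)=t^d\Theta(t)=e^{(d/2-\alpha)t}\Big(\frac{t/2}{\sinh(t/2)}\Big)^d .
\end{equation}
The function $g$ is bounded for $|\arg t|\le\pi/3$. In that sector we therefore have, uniformly, $g=1+(d/2-\alpha)t+O(|t|^{5/4})$. The remainder is integrable in Eq.~\eqref{eq:g}, and we find
\begin{equation}\label{eq:highT}
U=2dT+O(\beta),\qquad C=2d+\frac{d-2\alpha}{4d-2}\,\beta^2+O(\beta^{5/2}).
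\end{equation}
If $\alpha<d/2$, then $C$ tends to $2d$ from above. Since $C\to0$ as $T\to0$, this proves (b). Part (c) follows from Lemmas \ref{lem:pos} and \ref{lem:neg}.

Now let $\alpha\ge d/2$. Then $g$ decreases strictly, and so does $\beta^{2d}Z$ as a function of $\beta$. This means that $U/T>2d$ at all temperatures. The function $a(T)=U-TC$ satisfies
\begin{equation}
a'=-TC',\qquad (U/T)'=-a/T^2 ,
\end{equation}
and Eq.~\eqref{eq:highT} gives $a\to0$ and $U/T\to2d$ as $T\to\infty$.

Suppose that $a(T_1)<0$ for some $T_1$. The ratio $U/T$ must decrease somewhere above $T_1$, so $a$ takes a positive value there. Hence $a$ has a positive maximum in $(T_1,\infty)$. That point is a stationary point of $C$ with $a>0$, which Lemma~\ref{lem:pos} excludes. Thus $a\ge0$ everywhere, and by the same lemma $C'$ never vanishes. This proves (a).
\end{proof}

For $d=1$ we shall need one more order of the expansion. Take $m=1$ and $r=\omega/m$. The Mellin transform of $Z$ is $\Gamma(z)(2r)^{-z/2}\zeta(z/2,1/2r)$, and its poles at $z=2,0,-1$ give the known expansion \cite{Boumali15,Frassino}
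\begin{equation}\label{eq:zeta}
r\beta^2Z=1+\frac{r-1}{2}\beta^2+b(r)\beta^3+O(\beta^4),\qquad b(r)=-\sqrt2\,r^{3/2}\,\zeta\Big(-\frac12,\frac1{2r}\Big).
\end{equation}
The remainder is locally uniform in $r$. Using $\zeta(z,\frac12)=(2^z-1)\zeta(z)$ and $\zeta(-\frac12)=-\zeta(\frac32)/4\pi$, we get
\begin{equation}
b(1)=-\kappa,\qquad \kappa=\frac{(\sqrt2-1)\,\zeta(3/2)}{4\pi}\approx0.0861 .
\end{equation}
Since $C=2+(r-1)\beta^2+6b(r)\beta^3+O(\beta^4)$, the unique peak $(T_0,C_0)$ of Theorem~\ref{th:std}(c) escapes to infinite temperature as $r\downarrow1$:
\begin{equation}\label{eq:onset}
T_0\simeq\frac{9\kappa\,m}{r-1},\qquad C_0-2\simeq\frac{(r-1)^3}{243\,\kappa^2}.
\end{equation}
Here and below, $\simeq$ means that the ratio of the two sides tends to one.

\subsection{Amelino-Camelia DSR Framework}

\begin{theorem}\label{th:AC}
Consider the spectrum \eqref{eq:AC} in one dimension.

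(a) For all $\omega>0$ and $E_p>m$,
\begin{equation}\label{eq:tail}
C=1+\frac{2(E_p^2-m^2)}{T^2}\ln\frac{T}{E_p}+O(T^{-2})\qquad(T\to\infty).
\end{equation}
In particular, $C$ attains a global maximum larger than $1$.

(b) Fix $\omega/m$. For all sufficiently large $E_p/m$, $C$ has exactly one stationary point, and it is a nondegenerate maximum. As $E_p\to\infty$, its position and height obey
\begin{align}
\omega<m:&\qquad T_\pk\simeq\Big[\frac{m(m-\omega)E_p}{3}\Big]^{1/3}, & 2-C_\pk&\simeq\frac{9T_\pk}{E_p},\label{eq:law1}\\
\omega=m:&\qquad T_\pk\simeq\big(3\kappa\,m^3E_p\big)^{1/4}, & 2-C_\pk&\simeq\frac{8T_\pk}{E_p},\label{eq:law2}\\
\omega>m:&\qquad T_\pk=T_0+O(E_p^{-1}), & C_\pk&=C_0+O(E_p^{-1}),\label{eq:law3}
\end{align}
where $(T_0,C_0)$ is the peak of the standard oscillator.

(c) Fix $E_p>m$. As $\omega\to0$, $C(T)$ converges at each $T>0$. The limit has exactly one stationary point, which is a nondegenerate maximum.
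\end{theorem}

We take $m=1$ and write $r=\omega/m$ and $\varepsilon=m/E_p\in(0,1)$. The level number is $n(E)=(E^2-1)/[2r(1+\varepsilon E)]$. Thus $n'=\rho/r$, with
\begin{equation}\label{eq:rho}
\rho(E)=\frac1{2\varepsilon}\Big[1-\frac{1-\varepsilon^2}{(1+\varepsilon E)^2}\Big]
=(1-\varepsilon^2)\frac{E(1+\varepsilon E/2)}{(1+\varepsilon E)^2}+\frac\varepsilon2 .
\end{equation}
We first study densities of this shape. Let
\begin{equation}\label{eq:J}
J(s)=\int_0^\infty\frac{e^{-sx}}{(1+x)^2}\,dx=1-se^s\int_s^\infty\frac{e^{-x}}x\,dx=1+s\ln s+O(s)\qquad(s\to0).
\end{equation}

\begin{lemma}\label{lem:cl}
Consider the density of states $1-k(1+x)^{-2}$ on $x>0$. Its partition function at inverse temperature $s$ is $[1-ksJ(s)]/s$. For $k=1$, $C'<0$ at all temperatures. For $0<k<1$, $C$ has exactly one stationary point, which is a nondegenerate maximum.
\end{lemma}

\begin{proof}
At a stationary point, $Z-\tilde Z$ is the Laplace transform of
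\[
f(x)=[1-k(1+x)^{-2}]\,\bm 1_{x>0}-A(x-a)_+^{\nu-1}.
\]
Let $I=(\max(0,a),\infty)$. To the left of $I$, $f$ does not change sign. If $\nu\le1$, then $f$ increases on $I$ and has at most two sign changes in all. This is impossible by Lemmas \ref{lem:signs} and \ref{lem:contact}, so $\nu>1$.

On $I$, the equation $f'=0$ reads $(1+x)^3(x-a)^{\nu-2}=\text{const}$. The logarithmic derivative of the left side is $3/(1+x)+(\nu-2)/(x-a)$, which vanishes at most once. Hence $f'$ has at most two zeros in $I$, and $f$ has at most three.

One further sign change can occur at the left end of $I$. It does not occur if $a\ge0$, because then $f$ is either continuous and positive at $a>0$, or supported in $I$. It does not occur if $a<0$ and $k=1$, because then $f$ is negative on both sides of $x=0$. Therefore there is no stationary point for $k=1$. For $k<1$, a stationary point must have $a<0=E_0$, and $f$ has at most four sign changes. By Lemma~\ref{lem:contact} it is a nondegenerate maximum.

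Finally, Eq.~\eqref{eq:J} gives $C=1-2ks^2\ln s+O(s^2)$. So $C$ decreases to $1$ at high temperature, which fixes the sign of $C'$ for $k=1$. For $k<1$ the density is positive at $x=0$, so $C\to1$ at low temperature as well, and a maximum exists.
\end{proof}

Next we control the Euler--Maclaurin remainder uniformly in $\varepsilon$. Put $\tau=\varepsilon/\beta=T/E_p$ and
\begin{equation}\label{eq:G}
G(\tau)=\int_0^\infty\frac{u(1+\tau u/2)}{(1+\tau u)^2}\,e^{-u}\,du=\frac{1-\tau^{-1}J(\tau^{-1})}{2\tau}=1-3\tau+O(\tau^2).
\end{equation}

\begin{lemma}\label{lem:EM}
Fix $r>0$. Then
\begin{equation}\label{eq:master}
r\beta^2Z=(1-\varepsilon^2)G(\tau)+\frac{\varepsilon\beta}2+\frac{r-1}2\beta^2+\beta^3W(\beta,\varepsilon).
\end{equation}
The function $W$ is analytic in $\beta$. It is bounded for $0\le\varepsilon<1$, $|\beta|\le1$, $|\arg\beta|\le\pi/6$, and it tends to $b(r)$ as $(\beta,\varepsilon)\to(0,0)$ in this region.
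\end{lemma}

\begin{proof}
Let $\bar B_j$ be the periodic Bernoulli functions. For $E\ge1$, the number of levels not exceeding $E$ is $n(E)+\frac12-\bar B_1(n(E))$. Hence
\begin{equation}\label{eq:EM}
Z=\frac1r\int_1^\infty\rho\,e^{-\beta E}dE+\frac{e^{-\beta}}2+\beta R,\qquad R=-\int_1^\infty\bar B_1(n(E))\,e^{-\beta E}dE .
\end{equation}
We integrate by parts, using $\bar B_2'=2\bar B_1$ and $\rho(1)=1/(1+\varepsilon)$:
\begin{equation}
R=\frac{r(1+\varepsilon)}{12}e^{-\beta}-\frac r2\int_1^\infty\bar B_2(n(E))\Big[\frac{\rho'}{\rho^2}+\frac\beta\rho\Big]e^{-\beta E}dE .
\end{equation}
Equation \eqref{eq:rho} gives $\rho\ge E/[2(1+\varepsilon E)]$ and $\rho'=(1-\varepsilon^2)(1+\varepsilon E)^{-3}$. Therefore
\[
\frac{\rho'}{\rho^2}\le\frac4{E^2},\qquad \frac1\rho\le\frac2E+2\varepsilon .
\]
The term containing $\beta/\rho$ is then $O(|\beta|\ln(2/|\beta|)+\varepsilon)$. The term containing $\rho'/\rho^2$ is bounded, and it has a limit as $(\beta,\varepsilon)\to(0,0)$ by dominated convergence.

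The second form of $\rho$ in Eq.~\eqref{eq:rho} gives $\beta^2\int_0^\infty\rho\,e^{-\beta E}dE=(1-\varepsilon^2)G(\tau)+\varepsilon\beta/2$. Moreover, $\int_0^1\rho\,dE=\frac12$. Inserting these facts in Eq.~\eqref{eq:EM} yields Eq.~\eqref{eq:master} with
\[
W=\int_0^1\rho\,\frac{1-e^{-\beta E}}\beta\,dE-r\,\frac{1-e^{-\beta}}{2\beta}+rR .
\]
So $W$ is bounded and has a limit. Setting $\varepsilon=0$ and comparing with Eq.~\eqref{eq:zeta} identifies the limit as $b(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:AC}]
Write $D=T\,dC/dT$ and $s=1/\tau$.

(a) Multiplying Eq.~\eqref{eq:master} by $2\tau$ gives
\begin{equation}\label{eq:Y}
2\varepsilon r\beta Z=1-(1-\varepsilon^2)sJ(s)+(r-1)\varepsilon^2s+2\varepsilon^3s^2W .
\end{equation}
By Eq.~\eqref{eq:J}, the logarithm of the right side is $-(1-r\varepsilon^2)s-(1-\varepsilon^2)s^2\ln s+O(s^2)$ as $s\to0$, uniformly in $\varepsilon$. The linear term does not contribute to $C$. Hence
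\begin{equation}\label{eq:Dhigh}
C=1-2(1-\varepsilon^2)s^2\ln s+O(s^2),\qquad D=4(1-\varepsilon^2)s^2\ln s+O(s^2).
\end{equation}
This is Eq.~\eqref{eq:tail}. The maximum exists because $C\to0$ as $T\to0$.

(b) We split the temperature axis at $1/\delta$ and $\delta/\varepsilon$. The small number $\delta$ is fixed first, and then $\varepsilon$ is taken small.

\emph{Intermediate temperatures, $1/\delta\le T\le\delta/\varepsilon$.} Here $\beta\le\delta$, $\tau\le\delta$ and $\varepsilon=\beta\tau$. As $(\beta,\tau)\to(0,0)$, Eqs.~\eqref{eq:G} and \eqref{eq:master} give
\[
\ln(r\beta^2Z)=-3\tau+\frac{r-1}2\beta^2+b(r)\beta^3+o(|\tau|+|\beta|^3).
\]
Differentiating at fixed $\varepsilon$, we obtain
\begin{align}
C&=2-6\tau+(r-1)\beta^2+6b(r)\beta^3+o(\tau+\beta^3),\label{eq:Cmid}\\
D&=-6\tau-2(r-1)\beta^2-18b(r)\beta^3+o(\tau+\beta^3),\label{eq:Dmid}\\
T\,dD/dT&=-6\tau+4(r-1)\beta^2+54b(r)\beta^3+o(\tau+\beta^3).\label{eq:DDmid}
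\end{align}
If $r>1$, choose $\delta<1/T_0$ so small that $D<0$ throughout this range. If $r\le1$, choose $\delta$ so small that $dD/dT<0$ throughout it. For $r=1$ this is possible because $b(1)=-\kappa<0$.

\emph{High temperatures, $T\ge\delta/\varepsilon$.} By Eq.~\eqref{eq:Dhigh}, there is $s_0>0$ such that $D<0$ for all $s\le s_0$ and $\varepsilon\le\frac12$. On the compact interval $s_0\le s\le1/\delta$, the right side of Eq.~\eqref{eq:Y} tends to $1-sJ(s)$ as $\varepsilon\to0$, together with its derivatives. Lemma~\ref{lem:cl} with $k=1$ then gives $D<0$ on this interval for small $\varepsilon$.

\emph{Low temperatures, $T\le1/\delta$.} For $0\le\varepsilon\le\frac12$ we have $E_0=1$ and $E_n\ge\sqrt{1+2rn}$. The gaps $\Delta=E_1-E_0$ and $E_2-E_1$ are bounded above and away from zero. Hence $D\simeq(\beta\Delta)^3e^{-\beta\Delta}$ as $T\to0$, uniformly in $\varepsilon$. So $D>0$ below some $T_1$ that does not depend on $\varepsilon$.

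On $[T_1,1/\delta]$, $C$ is smooth in $(T,\varepsilon)$ up to $\varepsilon=0$, where Theorem~\ref{th:std} applies. If $r\le1$, it follows that $D>0$ on this interval for small $\varepsilon$. If $r>1$, the implicit function theorem shows that $D$ has a single simple zero there, at $T_0+O(\varepsilon)$.

For $r>1$, the three ranges together prove uniqueness and Eq.~\eqref{eq:law3}. For $r\le1$, they show that $D$ has exactly one zero, which is simple and lies in the intermediate range. By Eq.~\eqref{eq:Dmid}, at this zero $\tau$ is comparable to $\beta^2$ if $r<1$, and to $\beta^3$ if $r=1$. Since $\beta\tau=\varepsilon$, both $\beta$ and $\tau$ tend to zero with $\varepsilon$. Therefore
\[
3\tau\simeq(1-r)\beta^2\quad(r<1),\qquad \tau\simeq3\kappa\beta^3\quad(r=1).
\]
These relations give $T_\pk$. Substituting them into Eq.~\eqref{eq:Cmid} gives $2-C_\pk\simeq9\tau$ and $2-C_\pk\simeq8\tau$, respectively.

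(c) Since $|\bar B_1|\le\frac12$, Eq.~\eqref{eq:EM} shows that $rZ\to\int_1^\infty\rho\,e^{-\beta E}dE$ as $r\to0$, locally uniformly for $\operatorname{Re}\beta>0$. The affine substitution $1+\varepsilon E=(1+\varepsilon)(1+x)$ turns $\rho$ into a multiple of the density in Lemma~\ref{lem:cl}, with $k=(1-\varepsilon)/(1+\varepsilon)<1$. That lemma completes the proof.
\end{proof}

\subsection{Magueijo--Smolin DSR Framework}

By Eq.~\eqref{eq:MS}, the MS specific heat coincides at all temperatures with that of the standard oscillator of mass $M$. Theorem~\ref{th:std} therefore gives the following classification, for every $E_p>m$.

\begin{theorem}\label{th:MS}
The specific heat of the $d$-dimensional MS oscillator has a maximum if and only if
\begin{equation}\label{eq:crit}
d\,\omega\Big(1-\frac{m^2}{E_p^2}\Big)>m .
\end{equation}
If this condition fails, $C'(T)>0$ for all $T$, and $C$ rises from $0$ to $2d$. If it holds, the global maximum exceeds $2d$. For $d=1$ this maximum is nondegenerate and is the only stationary point.
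\end{theorem}

For $d=1$, the peak near the threshold obeys Eq.~\eqref{eq:onset} with $m$ replaced by $M$ and $r=\omega/M$. For fixed $\omega>m$, lowering $E_p$ removes the peak at $E_p=m\sqrt{\omega/(\omega-m)}$.

\subsection{Nature of the Peaks}

We can now ask whether the one-dimensional peaks are Schottky anomalies. In the sense of Ref.~\cite{BJSS}, such an anomaly comes from the discreteness of the levels and occurs at a temperature comparable to the first gap.

For $\omega>m$ and large $E_p$, each model has one peak, inherited from the standard oscillator. The AC deformation moves it by $O(E_p^{-1})$ and the MS deformation by $O(E_p^{-2})$. This regime is consistent with the Schottky picture, except close to the threshold, where Eq.~\eqref{eq:onset} puts the peak far above the gap.

The range $\omega\le m$ includes the value $\omega=m$ used in numerical work such as Ref.~\cite{Boumali26}. Here the picture fails in both models. The MS oscillator has no peak for any $E_p>m$, whereas the AC oscillator has one for every $E_p>m$. As $E_p\to\infty$, the first AC gap stays below a fixed bound while $T_\pk\to\infty$. By Theorem~\ref{th:AC}(c), the peak also persists when the levels merge into a continuum.

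Equation \eqref{eq:Cmid} shows the origin of this peak. For $\omega<m$ and $m\ll T\ll E_p$, its leading terms are
\begin{equation}
C\approx2-\frac{m(m-\omega)}{T^2}-\frac{6T}{E_p}.
\end{equation}
The second term describes the approach to the ultrarelativistic value $2$. The third is the first sign of the saturation of the level density, which finally brings $C$ down to $1$. The peak lies where their slopes cancel.

Because $T_\pk\ll E_p$, the peak occurs where the deformation is still a small correction. Its height differs from $2$ by an amount of order $(m/E_p)^{2/3}$, which is parametrically larger than the relative shift $O(m/E_p)$ of a fixed level. Its position determines the deformation scale, through $E_p\simeq3T_\pk^3/[m(m-\omega)]$. These statements concern the single-particle ensemble \eqref{eq:Z}, which ignores pair creation.

\section{Conclusion}

We have replaced the numerical description of the specific-heat peaks of the DSR Klein--Gordon oscillator by analytic results. The one-dimensional MS oscillator is completely classified: it has one peak when $\omega(1-m^2/E_p^2)>m$, and a strictly increasing specific heat otherwise. The corresponding existence threshold is sharp in every dimension. The one-dimensional AC oscillator always has a peak. For large $E_p$ this peak is unique, and its temperature scales as $E_p^{1/3}$, $E_p^{1/4}$ or $E_p^{0}$ according as $\omega$ is below, equal to or above $m$. For $\omega\le m$ the two frameworks therefore differ qualitatively, and the AC peak is not a Schottky anomaly.

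Two questions remain open. We have proved uniqueness of the AC peak only for sufficiently large $E_p/m$, without an explicit lower bound, and in the continuum limit. For the standard and MS oscillators with $d\ge2$, we have determined when a peak exists but have not proved that it is unique.

\end{document}
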